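# Characterizing nonlinear dynamics by coordinate-free cartography: full phase portraits at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learned embeddings can sort noisy trajectories by dynamical behavior, but their agreement with bifurcation theory is empirical and limited to coarse features. We construct a map from a stochastic trajectory of a planar analytic system to its complete phase portrait, including limit cycles and separatrices. The map needs no governing equations, works at any positive noise amplitude, and remains valid in unknown nonlinear coordinates. For a record of duration $T$, we prove that its error probability is at most $T^{-1/4}$, up to logarithms. This holds for random polynomial systems, and for any system with nondegenerate fixed points whose flow is turned through a small random angle. In the second class, fixed points and limit cycles alone are recovered at rate $T^{-1/2}$, and cubic examples show that no method can improve either exponent. The main step is a sharp quantitative form of the genericity of structural stability.

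---

A noisy recording of a nonlinear system rarely comes with its equations. One would still like to know how many stable states the system has, whether it can oscillate, and where a perturbation across a threshold will send it. How long must the recording be before these questions can be answered reliably?

In the plane, bifurcation theory collects the answers in one object, the topological phase portrait. Andronov and Pontryagin showed that the portrait survives small perturbations when all fixed points and cycles are hyperbolic and no orbit joins two saddles [1]. Their criterion does not say how small the perturbations must be. This matters for data, because global bifurcations can accumulate even in one-parameter families [2].

Machine learning offers a way to characterize dynamics without equations. Earlier work used diffusion maps [3] and embeddings of vector fields [4], and more recent work matches data to prototype systems [5]. Romeo, Chi, Dinner and Jerison [6] trained a contrastive network, the *cartographer*, on random cubic systems, and found numerically that it groups stochastic trajectories by the number and stability of their fixed points. Their topological labels omit limit cycles and separatrices, their invariance is restricted to linear coordinate changes, and they regard noise as a fundamental obstacle. To our knowledge, none of these methods has a proven misclassification rate.

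Rigorous guarantees exist for coarser descriptions. Batko et al. attach confidence levels to Conley indices [7]. Gameiro, Gelb and Mischaikow recover Morse representations from sufficiently accurate approximations, without quantifying the accuracy required [8]. Both works treat maps in any dimension and avoid the full topological class, which cannot in general be determined from an approximation.

Here we show that, for planar flows, the full class can be learned from noisy data, and we determine the optimal rate. Our strategy is to use the noise to define a coordinate-independent drift, to estimate that drift, and to prove that few systems lie within the estimation error of any bifurcation.

## Results

We first construct the cartographer and state its guarantee. We then give the geometric theorem behind it and show that the rates are optimal. All proofs are in the Supplement (SI).

### Coordinate-free framework

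We identify the plane with $\mathbb C$, so that $e^{i\theta}f$ is the field $f$ turned through the angle $\theta$. Consider

$$dX=f(X)\,dt+\sqrt{2D}\,dW,\qquad Y=\Phi(X).\tag{1}$$

The drift $f$, the amplitude $D>0$ and the coordinate change $\Phi$ are unknown. We observe $Y$ for a time $T$, at intervals $\delta t\le T^{-1/2}$, from any initial point. We seek the dynamics of $f$ in a trapping region $\Omega$, a smooth closed topological disc on whose boundary $f$ points strictly inward. The observer specifies this region in measured coordinates, together with a square $Q\supset\Phi(\Omega)$.

Call a map *$K$-analytic* on a set if it extends holomorphically to the complex $1/K$-neighborhood of that set, with modulus at most $K$. We assume the following, with one constant $K$ for all systems in an ensemble.

1. $\Phi^{-1}$ is $K$-analytic on $Q$, both $f$ and $\Phi$ are $K$-analytic on $\Phi^{-1}(Q)$, and $|f|\ge1/K$ on $\partial\Omega$.
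2. Globally, $f$ is $C^2$ and $\Phi$ is a $C^4$ diffeomorphism. Their derivatives up to these orders are bounded by $K(1+|x|)^K$, and $x\cdot f(x)\le K-|x|^4/K$.

The *portrait* of $f$ is its class under homeomorphisms of $\Omega$ that map oriented orbits to oriented orbits. The *census* records only the fixed points and periodic orbits, their stability types and their nesting. The census already refines the topological labels of Ref. [6].

The process $Y$ has generator $a^{jk}\partial_j\partial_k+m^j\partial_j$. Its Itô drift $m$ does not transform as a vector field. However, subtracting the Laplace–Beltrami operator of the metric $a^{-1}$ leaves the covariant drift [9]

$$b^k=m^k-\sqrt{\det a}\;\partial_j\!\left(a^{jk}/\sqrt{\det a}\right).\tag{2}$$

In the hidden coordinates the subtracted operator is $D\nabla^2$. Hence $b=\Phi_*f$, which has the same portrait as $f$.

Our cartographer $h$ has three steps.

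1. Using the increments $\delta Y$ that start in $Q$, regress $\delta Y/\delta t$ and $\delta Y\delta Y^{\mathsf T}/(2\delta t)$ on polynomials of degree at most $\lceil\log^2T\rceil$ in each coordinate. This gives $\hat m$ and $\hat a$, as in stochastic force inference [10].
2. Form $\hat b$ from Eq. (2).
3. Return the portrait of $\hat b$ on $\Phi(\Omega)$.

If a step is undefined, we count an error. These ingredients are standard, and our contribution is the analysis of the last step.

### Cartographer recovers the full phase portrait

Systems very close to a bifurcation cannot be classified reliably, so we average the error over an ensemble, as in Ref. [6]. Write $f'$ for the Jacobian and $\sigma_{\min}$ for its least singular value. We measure the nondegeneracy of the fixed points by

$$s(f)=\min\Big\{1,\ \min_{\Omega}\big(|f|^{1/2}+\sigma_{\min}(f')\big)\Big\}.$$

We consider two kinds of ensemble.

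- In a **tilted ensemble**, $f=e^{i\theta}f_0$ near $\Omega$. Here $f_0$ is any fixed field with $s(f_0)>0$. The angle $\theta$ has a bounded density on an interval $J$, which may be arbitrarily short, throughout which $e^{i\theta}f_0$ points inward.
- In a **polynomial ensemble**, $f$ has degree at most $n$. Its coefficients have a bounded density supported on a compact set of inward-pointing fields.

The second kind includes Gaussian cubic systems conditioned on a compact set of strictly dissipative fields. It places no restriction on $s$, so saddle-node and more degenerate bifurcations are allowed. Below, $C$ and $c$ denote positive constants independent of $T$.

**Theorem 1.** *Fix any $D>0$. In every tilted ensemble and every polynomial ensemble,*

$$\Pr(h\text{ returns the wrong portrait})\le C\,T^{-1/4}(\log T)^C.$$

*In every tilted ensemble,*

$$\Pr(h\text{ returns the wrong census})\le C\,T^{-1/2}(\log T)^C.$$

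The bounds are uniform over all $\Phi$ that satisfy the assumptions. In particular, $h$ solves the contrastive task of deciding whether two records come from topologically equivalent systems, even when they were measured in different nonlinear coordinates.

### Few systems lie near a bifurcation

The drift can be estimated to accuracy about $T^{-1/2}$ (SI Sec. I). To convert this into a statement about portraits, let $d_P(f)$ be the radius of the largest open $C^1(\Omega)$ ball around $f$ in which all fields point inward and share one portrait. Define $d_C(f)$ in the same way for the census. We write $|\cdot|$ for the Lebesgue measure of a set of angles.

**Theorem 2.** *Let $f$ be $K$-analytic on $\Omega$, with $|f|\ge 1/K$ on $\partial\Omega$, with $s=s(f)>0$, and with $Z$ zeros. Suppose that $e^{i\theta}f$ points inward for all $\theta$ in an interval $J$. For $0<\varepsilon<1/2$, put*

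$$N=1+\int_\Omega\frac{dx}{|f|^2+\varepsilon^{14}},\qquad \mathcal E=\frac{\varepsilon}{s^2}\Big(Z+N^2\log\frac1\varepsilon\Big).$$

*Then, with $C$ depending only on $K$ and $\Omega$,*

$$\big|\{\theta\in J:d_C(e^{i\theta}f)<\varepsilon\}\big|\le C\mathcal E,\tag{3}$$

$$\big|\{\theta\in J:d_P(e^{i\theta}f)<\varepsilon\}\big|\le C\mathcal E+CZ^2\,\frac{\sqrt{N\varepsilon}}{s}.\tag{4}$$

For fixed $f$, the quantity $N$ is $O(\log(1/\varepsilon))$, so the two bounds are $\varepsilon$ and $\varepsilon^{1/2}$ up to logarithms. Averaging Eq. (4) gives, in every polynomial ensemble,

$$\Pr\big(d_P(f)<\varepsilon\big)\le C\,\varepsilon^{1/2}\log^{5/2}(1/\varepsilon).\tag{5}$$

The proof (SI Secs. II–IV) builds on Duff's rotated vector fields [11] and on Yomdin's treatment of near-critical values [12]. Its key point concerns connections between two given saddles. They are ordered in $\theta$ by their winding number, and a connection that winds $M$ times excludes all others beyond a distance of order $1/M$ on one side. At resolution $\varepsilon$, they therefore occupy a set of measure about $M\varepsilon+1/M$, which is smallest at $M=\varepsilon^{-1/2}$.

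### Saddle connections set the optimal rate

**Theorem 3.** *Fix any $D>0$. There is a tilted ensemble with cubic $f_0$ in which every method returns the wrong portrait with probability at least $cT^{-1/4}$. There is another in which every method returns the wrong census with probability at least $cT^{-1/2}$. Both bounds hold for large $T$, even if $f_0$, $D$ and $\Phi$ are known and the path is observed continuously.*

These bounds apply to every classifier, including any trained contrastive network. The first example is a weakly damped Hamiltonian system whose portrait alternates faster and faster as the damping decreases (SI Sec. VI). The mechanism is related to the probabilistic capture studied at separatrix crossings [13]. The example also shows that the exponent $1/2$ in Eq. (4) is sharp.

## Discussion

We have shown that a noisy planar trajectory determines its full phase portrait, with an error exponent that is optimal over tilted ensembles. Noise of any fixed positive amplitude changes the constants but not the exponents. It also supplies the metric that makes nonlinear coordinate invariance possible. Romeo et al. observed that individual global bifurcations are often easy to locate [6]. Our results show that accumulations of them can nevertheless dominate the error. In the worst case, halving the error takes about four times as much data for the census and sixteen times as much for the portrait.

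The proof uses no bound on the number of limit cycles. Such a bound has recently been announced for polynomial fields [14], but it would not control saddle connections, which can occur at infinitely many values of $\theta$.

Several limitations remain. The results are asymptotic, and we report no numerical comparison with trained networks on short records. We require dense sampling of a full planar state. We do not bound the cost of extracting a portrait from $\hat b$; see Ref. [15] for the computability of periodic orbits of structurally stable planar flows. Finally, we do not know whether the exponent $1/4$ is optimal for polynomial ensembles.

---

# Supplement

## I. Estimation of the drift

**Proposition.** *For $0<\varepsilon\le1$,*

$$\Pr\big(\|\hat b-b\|_{C^1(Q)}\ge\varepsilon\big)\le \frac{C(\log T)^C}{T\varepsilon^2}.\tag{S1}$$

*Proof.* Itô's formula and Jensen's inequality give

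$$\tfrac{d}{dt}\mathbb E|X|^2\le C-c\,(\mathbb E|X|^2)^2.$$

Hence $\mathbb E|X_t|^2\le C$ for $t\ge1/2$, whatever the initial point, and $X_t$ lies in a fixed ball with probability at least $1/2$. For bounded drift, the heat kernel killed outside a larger ball has a positive lower bound on interior compact sets at time $1/2$ [16]. So $Y_t$ has density at least $c$ on $Q$ for all $t\ge1$, from any initial point.

Let $k=\lceil\log^2T\rceil$. Let $\psi$ be the vector of orthonormal tensor Legendre polynomials on $Q$ of degree at most $k$ in each variable, extended by zero. Then $|\psi|^2\le Ck^4$. Let $G$ be the average of $\psi\psi^{\mathsf T}$ over the $n\simeq T/\delta t$ samples.

Divide the record into blocks of duration about $2$. Given the past, each block average of $\psi\psi^{\mathsf T}$ has mean at least $cI$. The deviations from these means are martingale differences of norm at most $Ck^4$. By Chebyshev's inequality, $G\ge c'I$ outside an event of probability $Ck^8/T$.

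Apply Dynkin's formula twice, using the growth assumptions. Given a starting point $y\in Q$, the response $R=\delta Y/\delta t$ has mean $m(y)+O(\delta t)$ and second moment at most $C/\delta t$. Since $m$ is analytic, a polynomial $m_k$ in our space approximates it within $Ce^{-ck}$ in $C^2(Q)$. The coefficient vector of $\hat m-m_k$ is

$$G^{-1}\,\frac1n\sum_j\psi(Y_j)\big(R_j-m_k(Y_j)\big).$$

In the average, the predictable part is at most $Ck^2(\delta t+e^{-ck})$. The martingale part has second moment at most $Ck^4/T$. By Markov's polynomial inequality, the $C^2$ norm of a polynomial is at most $Ck^6$ times its coefficient norm. Chebyshev's inequality now gives the bound (S1) for $\|\hat m-m\|_{C^2}$.

The same argument applies to $\hat a$. Since $a$ is uniformly positive definite on $Q$, Eq. (2) is locally Lipschitz from $C^2$ to $C^1$. ∎

## II. Reduction to rotated fields

In Secs. II–IV, constants depend only on $K$ and $\Omega$. Cutting $J$ into pieces and rotating $f$, we assume $J\subset(-1/20,1/20)$. Put $\eta=C_0\varepsilon/s^2$, with $C_0$ large. We may assume that $\eta N$ is below a small constant, since otherwise Theorem 2 is trivial. We work in a fixed neighborhood of $\Omega$, with $|f|\ge c$ outside $\Omega$, and extend perturbations to it with comparable norm.

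At a zero $p$, the matrix $A=f'(p)$ satisfies $\|A^{-1}\|\le1/s$. For small $c_1$, the balls $B(p,4c_1s)$ are therefore disjoint and contained in $\Omega$. On them,

$$|f(x)-A(x-p)|\le C\frac{|x-p|}{s}\,|A(x-p)|,\qquad |f(x)|\ge \frac s2|x-p|.\tag{S2}$$

If $|f(x)|\le cs^2$, then $\sigma_{\min}(f'(x))\ge s/2$, and the contraction principle gives a zero within $4|f(x)|/s$ of $x$. Thus $|f|\ge cs^2$ outside the balls $B(p,c_1s)$. Moreover, the complement in $\Omega$ of

$$\Omega_*=\{x\in\Omega:|f(x)|\ge\varepsilon^7\}$$

lies in the balls $B(p,\rho)$, where $\rho=\eta^6s^2$.

### A. Aligning the fixed points

**Lemma 1.** *Let $\|g-e^{i\theta}f\|_{C^1}\le\varepsilon$. There is a diffeomorphism $\varphi$ of $\Omega$, continuous in $g$ and equal to the identity near $\partial\Omega$, such that $\tilde g=\varphi^*g$ satisfies $|\tilde g-e^{i\theta}f|\le\eta|f|$. Away from the zeros, $\tilde g$ is a positive multiple of $e^{i\alpha}f$, where*

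$$|\alpha-\theta|+|f|\,|\nabla\alpha|\le\eta.$$

*Proof.* Take $\theta=0$. The map $x\mapsto x-A^{-1}g(x)$ is a contraction of $B(p,c_1s)$. Hence $g$ has a zero $p+d$ with $|d|\le2\varepsilon/s$ and $|Ad|\le C\varepsilon$.

On this ball set $\varphi(x)=x+\chi(x)d$, where $\chi$ is a cutoff at scale $s$ that equals one near $p$. Elsewhere let $\varphi$ be the identity. Then $|\varphi'-I|\le C\varepsilon/s^2$ and $|\varphi''|\le C\varepsilon/s^3$.

The field $e=g\circ\varphi-f$ vanishes at $p$, and

$$e'=(g'\circ\varphi-f')+(g'\circ\varphi)\,d\otimes\nabla\chi .$$

The first term is $O(\varepsilon/s)$. So is the second, because $|(g'\circ\varphi)d|\le|Ad|+Cs|d|\le C\varepsilon$. By Eq. (S2), $|e|\le C(\varepsilon/s^2)|f|$. Since $|f|\le Cs$ on the ball, the field $\tilde g=(\varphi')^{-1}(f+e)$ satisfies

$$|\tilde g-f|\le C(\varepsilon/s^2)|f|,\qquad|\tilde g'-f'|\le C\varepsilon/s^2.$$

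These bounds also hold outside the balls, where $|f|\ge cs^2$. They give the claim for $\alpha=\arg(\tilde g/f)$. ∎

We call such a field $\tilde g$ *admissible with tilt $\theta$*. It points inward if $\theta$ is more than $\eta$ from the ends of $J$.

A curve has *slope* $\mu$ at a point if its tangent there is a positive multiple of $(1+i\mu)f$. Admissible orbits have slope within $2\eta$ of $\tan\theta$. We parametrize them by $\dot x=(1+i\mu)f$. The next observation is Duff's [11].

**Lemma 2.** *Let $\Gamma_1,\Gamma_2$ be piecewise $C^1$ curves avoiding the zeros, with every slope of $\Gamma_2$ larger than every slope of $\Gamma_1$. Then $\Gamma_2$ crosses $\Gamma_1$ only from right to left. If both are closed, they are disjoint.*

*Proof.* All intersections are transverse and have the same sign. Two closed plane curves have intersection number zero. ∎

### B. Transversals and tubes

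Let $\Psi^u$ be the flow of $if$. On $B(x,c|f(x)|)$, the field $f$ is within one percent of $f(x)$.

Choose a maximal family of disjoint balls $B(x_k,c'|f(x_k)|)$ with $x_k\in\Omega_*$ and $c'\ll c$. Each contributes a constant to $N$, so there are $O(N)$ of them. We obtain $O(N)$ transversals $\Sigma_k=\{\Psi^u(x_k):|u|\le c\}$. An admissible orbit through a point of $\Omega_*$ crosses one of them within a bounded time, forward or backward. Successive crossings of one transversal are at least a time $c$ apart.

By the Poincaré–Bendixson lemma, an orbit crosses a transversal in monotone order, and a periodic orbit crosses it at most once. Periodic orbits in $\Omega_*$ thus have periods $c\le L\le CN$.

Around an admissible orbit $\Gamma$ with slope $\mu_\Gamma(t)$, use the coordinates $x(t,u)=\Psi^u(\Gamma(t))$. Define $P$ and $S$ by

$$(\Psi^u)'f(\Gamma(t))=(P+iS)f(x(t,u)).$$

For complex $|u|\le c$, we have $f(x(t,u))=f(\Gamma(t))+O(|u||f(\Gamma(t))|)$. Hence $P$ and $S$ extend holomorphically in $u$, with $P-1$ and $S$ both $O(|u|)$, uniformly in $t$.

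The curve $x(t,u(t))$ has tangent $[P+i(S+\mu_\Gamma+\dot u)]f$. It therefore has slope $\mu_\Gamma+\nu$ exactly when

$$\dot u=(P-1)\mu_\Gamma-S+P\nu=\gamma(t)u+\nu+O(|u|^2+|u||\nu|),\tag{S3}$$

where $\gamma$ is a bounded real function.

## III. Fixed points and limit cycles

### A. Orbits near fixed points

**Lemma 3.** *Outside $O(Z)$ intervals of tilts, each of length $C\eta$, every admissible field has only hyperbolic zeros, and all its periodic orbits lie in $\Omega_*$.*

*Proof.* Fix a zero $p$ and put $r=\eta s$. By Eq. (S2), in $B(p,r)$ the direction of $f$ is within $C\eta$ of that of $A(x-p)$. By Lemma 1, $\tilde g'(p)=(I+E)e^{i\theta}A$ with $\|E\|\le\eta$, so the determinant keeps its sign.

*Case $\det A>0$.* The trace of $e^{i\theta}A$ is $(\sigma_1+\sigma_2)\sin(\theta-\theta_*)$ for some $\theta_*$, where $\sigma_1,\sigma_2$ are the singular values of $A$. Exclude the tilts within $C\eta$ of $\theta_*+\pi\mathbb Z$. Then $p$ is hyperbolic.

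The orbits of the linear field $e^{i\theta_*}A(x-p)$ are ellipses with axis ratio at most $C/\sqrt s$. Those meeting $B(p,\rho)$ lie in $B(p,r)$ and are transverse to $\tilde g$. A periodic orbit cannot meet a closed transversal, so it avoids $B(p,\rho)$.

*Case $\det A<0$.* The zero is a hyperbolic saddle. Let $\phi$ be the polar angle at $p$, and set $\xi=\phi-\arg(Ae^{i\phi})$. Then $d\xi/d\phi\ge1$, and $\xi$ gains $4\pi$ in one turn. In $B(p,r)$, the field makes the angle $\omega=\theta-\xi+O(\eta)$ with the outward radial direction.

Let $\delta\ge2\eta$ be twice a bound on this error. Consider the four sectors

$$|\xi-\theta-j\pi|\le\delta,\qquad j\in\mathbb Z/4.$$

Even sectors are forward invariant within the ball, and the radius grows in them. Odd sectors are backward invariant, and the radius shrinks in them. Between sectors, an orbit moves monotonically from an odd sector to an adjacent even one, and

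$$\left|\frac{d\log|x-p|}{d\xi}\right|\le|\cot\omega|\le\frac{2}{\operatorname{dist}(\xi-\theta,\pi\mathbb Z)}.$$

The radius thus changes by a factor at most $\eta^{-4}$ between sectors.

Since $\eta^{-4}\rho<r$, a periodic orbit meeting $B(p,\rho)$ enters and leaves $B(p,r)$ through adjacent sectors. It contains an arc across this ball with endpoints at

$$\xi=\theta+j\pi+O(\eta),\qquad \xi=\theta+(j+1)\pi+O(\eta).$$

Two such arcs with the same $j$, and with tilts more than $C\eta$ apart, have interlaced endpoints and must intersect. This contradicts Lemma 2. Each $j$ therefore accounts for one interval of length $C\eta$. ∎

The proof gives two further facts about a saddle. Its separatrices have tangent directions $\xi=\theta+j\pi+O(\eta)$, outgoing for even $j$ and incoming for odd $j$. Also, the polar angle changes by less than $2\pi$ during any passage through $B(p,r)$.

### B. Nonhyperbolic cycles

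**Lemma 4.** *The tilts of admissible fields with a nonhyperbolic periodic orbit in $\Omega_*$ are covered by $O(N^2\log(1/\varepsilon))$ intervals of length $C\eta$.*

*Proof.* Let $\Gamma$ be such an orbit, with period $L$ and tilt $\theta$. Put $w(t)=\exp\int_0^t\gamma$. Neighboring orbits of the same field obey Eq. (S3) with $\nu=O(\eta|u|)$, by Lemma 1. The multiplier of $\Gamma$ is one, so $w(L)=1+O(\eta L)$.

*Choice of base point.* The function $w(t)w(L)^{-t/L}$ is periodic. Move the time origin to a crossing of some $\Sigma_k$ within bounded time of its maximum. Then $w\le C$ on $[0,L]$, and

$$V:=\int_0^L\frac{dt}{w}\ge c.$$

Let $\kappa=c_2/N$, with $c_2$ small. Cut the transversals into $O(N^2)$ arcs of $u$-length at most $\kappa$, and assign $\Gamma$ to the arc containing $\Gamma(0)$. It suffices to cover the tilts assigned to one arc by $O(\log(1/\varepsilon))$ intervals.

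*Closing nearby curves.* Call $\Gamma$ *sensitive* if $\eta V>\kappa/20$. In Eq. (S3), take

$$\nu=\lambda\quad\text{if $\Gamma$ is sensitive},\qquad \nu=\tan\theta-\mu_\Gamma(t)+\lambda\quad\text{otherwise}.$$

Let $u(0)=u_0$, and allow complex values $|u_0|<2\kappa$ and $|\lambda|\le\kappa/V$. In both cases $|\nu|\le2\kappa/V$. The function $y=u/w$ satisfies

$$\dot y=\nu/w+O(|y|^2+|y||\nu|).$$

As long as $|y|\le5\kappa$, the error term integrates to $O(L\kappa^2)=O(c_2\kappa)$. Hence $|y|\le5\kappa$ on all of $[0,L]$.

The curve closes when the holomorphic function $F(u_0,\lambda)=y(L)-u_0/w(L)$ vanishes. The error term and the deviation of $w(L)$ from one together contribute at most $\kappa/10$ to $F$. In the nonsensitive case, $\tan\theta-\mu_\Gamma$ contributes at most $2\eta V\le\kappa/10$. Thus

$$|F(u_0,\lambda)-\lambda V|\le\kappa/5.\tag{S4}$$

By Rouché's theorem, $F$ has a unique root $\lambda(u_0)$. It is holomorphic, real for real $u_0$, and bounded by $\kappa/(5V)$.

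*Arcs with a sensitive orbit.* Here $|\lambda(u_0)|\le4\eta$. Every point of the arc lies on a closed curve with slope within $6\eta$ of $\tan\theta$. By Lemma 2, all tilts assigned to this arc are within $C\eta$ of $\theta$.

*Arcs with no sensitive orbit.* Now $M(u_0)=\tan\theta+\lambda(u_0)$ is a constant slope for which the point $u_0$ lies on a closed curve. By Lemma 2 this slope is unique. The functions obtained from different orbits therefore agree along the arc. Lemma 2 also gives $|M(0)-\tan\theta|\le2\eta$.

At $(u_0,\lambda)=(0,\lambda(0))$, we thus have $|\nu|\le4\eta$, and the equation for $y$ gives $|u|\le C\eta V$. The $u$-derivative of the right side of Eq. (S3) is $\gamma+O(|u|+|\nu|)$. Hence $\partial F/\partial u_0=O(\eta LV)$. Cauchy's estimate and Eq. (S4) give $|\partial F/\partial\lambda|\ge3V/4$. Consequently

$$|M'(0)|\le C\eta L\le C\eta/\kappa.$$

Fix one orbit assigned to the arc, and its function $M$. For every tilt assigned to the arc, we have shown that $\tan\theta$ is within $2\eta$ of a value $M(u)$ with $|u|\le\kappa$ and $|M'(u)|\le C\eta/\kappa$.

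We finish as in Ref. [12]. Since $M$ is bounded on the complex disc of radius $2\kappa$, a Taylor polynomial $\Pi$ of degree $O(\log(1/\varepsilon))$ satisfies

$$|M-\Pi|+\kappa|M'-\Pi'|\le\eta\quad\text{on }[-\kappa,\kappa].$$

The set where $|\Pi'|\le C\eta/\kappa$ has $O(\log(1/\varepsilon))$ components in this interval. On each, $\Pi$ varies by at most $C\eta$. ∎

### C. Proof of Eq. (3)

Remove from $J$ the intervals of Lemmas 3 and 4 and the $\eta$-neighborhoods of its ends. This removes measure at most $C\mathcal E$.

For any remaining $\theta$, every field within $\varepsilon$ of $e^{i\theta}f$ points inward and has only hyperbolic zeros and periodic orbits. Along a segment of such fields, the periodic orbits stay away from the zeros and have bounded periods. They therefore form a compact family, and each continues uniquely by the implicit function theorem. The zeros also continue uniquely. The census is thus constant on the ball. ∎

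## IV. Saddle connections

Fix an outgoing branch at a saddle $p$ and an incoming branch at a saddle $q$, labelled by their indices $j$ from Sec. III. Let $\mathcal S$ be the set of tilts for which some admissible field connects these branches.

**Lemma 5.** *The outer measure of $\mathcal S$ is at most $C\sqrt{N\eta}$.*

*Proof.* Take connections $\Gamma_1,\Gamma_2$ with tilts $\theta_2>\theta_1+C\eta$. At both saddles, the tangent ray of $\Gamma_2$ lies counterclockwise of that of $\Gamma_1$, by less than $1/5$ in the coordinate $\xi$. So $\Gamma_2$ leaves $p$ on the left of $\Gamma_1$ and reaches $q$ on its right. By Lemma 2, it can cross $\Gamma_1$ only from right to left.

If $p=q$, this is impossible, because $\Gamma_1\cup\{p\}$ is a Jordan curve. In that case $\mathcal S$ has diameter at most $C\eta$. Assume from now on that $p\ne q$.

*Winding numbers are monotone.* Lift the connections to the plane of

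$$\zeta=\log\frac{z-p}{z-q}.$$

Each lift runs from $\operatorname{Re}\zeta=-\infty$ to $+\infty$ and separates this plane. Its height $\operatorname{Im}\zeta$ has a limit at each end. Choose the lifts so that the initial heights lie in one fixed interval of length less than $\pi$. Write the final height as $\vartheta(\Gamma)+2\pi\ell(\Gamma)$, where $\vartheta$ lies in another such interval and $\ell$ is an integer.

The lift of $\Gamma_2$ starts above that of $\Gamma_1$, and it cannot cross downward. However, $\vartheta(\Gamma_2)<\vartheta(\Gamma_1)$, because the polar angle at $q$ enters $\zeta$ with a minus sign. Hence $\ell(\Gamma_2)>\ell(\Gamma_1)$. Each value of $\ell$ thus accounts for a set of tilts of diameter at most $C\eta$.

*Winding requires returns.* Let $m\geq1$ be the largest number of times that a connection $\Gamma$ crosses a single transversal. Its visits to $\Omega_*$ are covered by $O(mN)$ time intervals of bounded length. Since $|f(z)|\le C\min(|z-p|,|z-q|)$, we have $|\dot\zeta|\le C$ on these intervals.

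Each of the $O(mN)$ remaining pieces lies in one ball of radius $\rho$ around a zero. Such a piece changes $\operatorname{Im}\zeta$ by $O(1)$. At $p$ and $q$, this follows from the last remark of Sec. III A. Therefore $|\ell(\Gamma)|\le CmN$.

*Returns exclude other connections.* Suppose that $m$ is large and that $\Gamma$ has tilt $\theta$. Its crossings of the transversal are monotone, so two successive ones are within $C/m$ in the coordinate $u$. The orbit arc between them, closed by the piece of transversal, is a Jordan curve. It separates the past of $\Gamma$ from its future, and hence $p$ from $q$.

Close this arc instead by letting $u(t)$ vary linearly from zero to the required offset over its last interval of duration $c$. By Eq. (S3), the resulting closed curve has slope within $C(\eta+1/m)$ of $\tan\theta$. It is homotopic to the Jordan curve in the complement of the zeros. Every path from $p$ to $q$ therefore has the same intersection number with it, either $+1$ or $-1$.

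By Lemma 2, one sign excludes all connections with tilt above $\theta+C(\eta+1/m)$. The other excludes all those with tilt below $\theta-C(\eta+1/m)$. So $\theta$ is within $C(\eta+1/m)$ of $\sup\mathcal S$ or $\inf\mathcal S$.

*Counting.* For a large threshold $m_0$, connections with $m\le m_0$ contribute measure at most $Cm_0N\eta$. The others contribute at most $C(\eta+1/m_0)$. Take $m_0=(N\eta)^{-1/2}$. ∎

*Proof of Eq. (4).* Remove the set from Sec. III C and the at most $4Z^2$ sets $\mathcal S$. For any remaining tilt, every field in the $\varepsilon$-ball points inward, has finitely many zeros and periodic orbits, all hyperbolic, and has no saddle connection. By the Andronov–Pontryagin theorem [1], each such field has a $C^1$ neighborhood with constant portrait. The ball is connected, so the portrait is constant on it. ∎

## V. Averages over ensembles

In a tilted ensemble, $s$ and $Z$ are fixed, and Eq. (S2) gives $N\le C\log(1/\varepsilon)$. Theorem 2 yields

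$$\Pr(d_C<\varepsilon)\le C\varepsilon\log^3(1/\varepsilon),\qquad \Pr(d_P<\varepsilon)\le C\sqrt{\varepsilon\log(1/\varepsilon)}.\tag{S5}$$

*Proof of Eq. (5).* Rotation preserves Lebesgue measure on the coefficients. Choose a small interval $J$ around zero, and let $\mathcal K$ be the union of the rotations of the support by angles in $-J$. By compactness, we can arrange that all rotations of $\mathcal K$ by angles in $J$ point inward. Then

$$\Pr(d_P<\varepsilon)\le C\int_{\mathcal K}\big|\{\theta\in J:d_P(e^{i\theta}f)<\varepsilon\}\big|\,df.$$

Bézout's theorem gives $Z\le n^2$ when $s>0$. Using $\min(1,t)\le\sqrt t$ in Eq. (4), we bound the integrand by

$$C\sqrt{\varepsilon\log(1/\varepsilon)}\;N/s.$$

It remains to estimate moments of $1/s$ and $N$ under Lebesgue measure on $\mathcal K$.

For fixed $x$, the pair $(f(x),f'(x))$ has bounded density and bounded support. The conditions

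$$|f(x)|\le Ct^2,\qquad \sigma_{\min}(f'(x))\le Ct$$

therefore hold on a set of fields of measure $O(t^5)$. If $s(f)\le t<1$, Taylor's formula shows that they hold on a rectangle of points $x$ with sides $t$ and $t^2$, whose long side follows the least singular direction. By Fubini's theorem, $\{s\le t\}$ has measure $O(t^2)$. Hence

$$\operatorname{vol}\{s^2<\varepsilon\}\le C\varepsilon,\qquad\int_{s^2\ge\varepsilon}s^{-2}\,df\le C\log(1/\varepsilon).$$

Next, $(f(x),f(y))$ has density at most $C|x-y|^{-2}$. With $\delta=\varepsilon^7$, this gives

$$\int_{\mathcal K}\frac{df}{(|f(x)|^2+\delta^2)(|f(y)|^2+\delta^2)}\le C\min\big(|x-y|^{-2},\delta^{-2}\big)\log^2(1/\varepsilon).$$

Integrating over $x$ and $y$, we obtain $\int N^2df\le C\log^3(1/\varepsilon)$. The Cauchy–Schwarz inequality on $\{s^2\ge\varepsilon\}$ proves Eq. (5). ∎

*Proof of Theorem 1.* Pulling back by $\Phi$ changes $C^1$ norms by a bounded factor. Let $d$ be the smaller of $1$ and $d_P$, or of $1$ and $d_C$. By Eq. (S1), the conditional error probability is at most

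$$\min\big(1,\varepsilon_T^2/d^2\big),\qquad \varepsilon_T=CT^{-1/2}(\log T)^C.$$

Sum over the dyadic ranges $d\simeq2^j\varepsilon_T$, using Eqs. (5) and (S5). Up to logarithms, the result is $\varepsilon_T^{1/2}$ for the portrait and $\varepsilon_T$ for the census. ∎

## VI. Lower bounds

Take $\Phi$ to be the identity. To satisfy assumption 2, interpolate the drift to $-|x|^2x$ with a fixed cutoff far outside $Q$.

By Girsanov's theorem, the path laws for tilts $\theta,\theta'$ have relative entropy at most $CT|\theta-\theta'|^2/D$. Put $\varepsilon=cT^{-1/2}$, with $c$ small. Pinsker's inequality gives the following fact.

> **(∗)** If two tilts are within $\varepsilon$ and have different labels, the error probabilities of any method at these tilts sum to at least $1/2$.

### A. Census

Let $f_0=iz-|z|^2z$ on the unit disc, with $\theta$ uniform on $(-1/10,1/10)$. The only fixed point is the origin. It is a sink for $\theta>0$ and a source for $\theta<0$. Applying (∗) on $(-\varepsilon/2,\varepsilon/2)$ gives an error of at least $c\varepsilon$.

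### B. Portrait

Let

$$H=(x^2+y^2-1)^2-4x^2+\beta y,\qquad f_0=i\nabla H,\qquad\Omega=\{H\le2\},$$

with $\beta>0$ small and fixed. For $\beta=0$, the critical points of $H$ are a maximum at the origin, two minima at $(\pm\sqrt3,0)$, and two saddles at $(0,\pm1)$. All are nondegenerate. The zero level consists of the circles $x^2+y^2\pm2x=1$, which bound a central lens and two lunes. For small $\beta>0$, the saddles $p$ and $q$ have levels $\beta+O(\beta^2)$ and $-\beta+O(\beta^2)$.

Take $\theta$ uniform on a short interval $(0,\theta_0)$, and put $\tau=\tan\theta$. Up to a constant factor, the tilted field is

$$F=i\nabla H-\tau\nabla H,\qquad \dot H=-\tau|\nabla H|^2,\qquad\operatorname{div}F=-\tau\nabla^2H.$$

It points inward, and the maximum of $H$ is its only source.

*An invariant of the portrait.* The level $\Sigma=\{H=0\}$ is one closed curve, enclosing $q$ and both minima. Parametrize it by $\mathbb R/\mathbb Z$, in the direction of $i\nabla H$, using the measure $|\nabla H|\,ds/I$, where $I=\oint_\Sigma|\nabla H|\,ds$.

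The outgoing separatrices of $p$ meet $\Sigma$ at points $u_1,u_2$. These bound the arc $\mathcal A$ of orbits that come from the source. The incoming separatrices of $q$ meet $\Sigma$ at points $v_1,v_2$. These bound the two arcs of orbits that go to the two sinks.

Exactly one incoming separatrix of $p$ comes from the source. The total number of separatrices leaving the source is thus

$$1+\#\{j:v_j\in\mathcal A\}.$$

This number is an invariant of the portrait.

*Lengths of the arcs.* The flux of $F$ through a level arc has magnitude $\tau\int|\nabla H|\,ds$. Apply the divergence theorem to the orbits joining $\mathcal A$ to the inner component of $\{H=2\beta\}$. The two fluxes differ by at most $\tau\int_{|H|\le2\beta}|\nabla^2H|$, which is $\tau\cdot o(1)$ as $\beta\to0$.

For $\beta=0$, we have $|\nabla H|=8\sqrt2\,|x|$ on both circles. Integrating over the boundary of the lens shows that the length of $\mathcal A$ tends to

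$$\frac{2-\pi/2}{4+\pi}\approx0.06,$$

uniformly in $\tau$. The same argument with the two components of $\{H=-2\beta\}$ shows that both arcs between $v_1$ and $v_2$ have length tending to $1/2$. Fix $\beta$ so that $\mathcal A$ has length in $[0.05,0.07]$ and the other two arcs have lengths in $[0.4,0.6]$.

*Speeds of the endpoints.* Let $z(t)$ be one of these four separatrices, with $z(0)\in\Sigma$. The quantity $\mathcal D=F\wedge\partial_\tau z$ obeys Melnikov's variational equation

$$\dot{\mathcal D}=(\operatorname{div}F)\,\mathcal D+|\nabla H|^2.$$

It decays exponentially at the saddle, and $\mathcal D(0)$ is $-\tau I$ times the velocity of $z(0)$ along $\Sigma$. Therefore

$$\frac{dv_j}{d\tau}=\frac1{\tau I}\int_0^\infty e^{\tau\int_0^t\nabla^2H}|\nabla H|^2dt,\qquad \frac{du_j}{d\tau}=-\frac1{\tau I}\int_{-\infty}^0 e^{\tau\int_0^t\nabla^2H}|\nabla H|^2dt.\tag{S6}$$

We claim that both integrals are of order $1/\tau$. Consider the first; the second follows by reversing time.

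Take small concentric balls $U'\subset U$ around $q$. Moving between $U'$ and the exterior of $U$ lowers $H$ by at least $2c_3\tau$. Cut the separatrix at the levels $H-H(q)=kc_3\tau$, for $k=1,\dots,O(1/\tau)$. Each piece either avoids $U'$ or stays in $U$.

A piece avoiding $U'$ has bounded duration, since $|\nabla H|\ge c$ there. A piece in $U$ above the $k$th level stays at distance at least $c\sqrt{k\tau}$ from the hyperbolic saddle. Its duration is thus at most $C\log(C/(k\tau))$.

These durations sum to $O(1/\tau)$, so the exponential weight in Eq. (S6) stays between two positive constants on all these pieces. The final piece stays in $U$ and converges to $q$ at a uniform exponential rate, so it contributes $O(1)$. Since $\int_0^\infty|\nabla H|^2dt=|H(q)|/\tau$, the claim follows.

*Alternation.* By Eq. (S6), the points $u_j$ and $v_j$ travel around $\Sigma$ in opposite directions, with speeds of order $\tau^{-2}$. In every parameter interval of length $C\tau^2$ near $\tau$, the midpoint of $\mathcal A$ therefore passes $v_1$. It also passes the midpoint of an arc between $v_1$ and $v_2$.

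At the first event, at least two separatrices leave the source. At the second, exactly one does. By the bounds on lengths and speeds, each situation persists on a parameter interval of length $c\tau^2$.

Choose $\tau_1=c\sqrt\varepsilon$, and divide $[\tau_1,2\tau_1]$ into intervals of length about $\varepsilon/2$. Each contains two sets of measure at least $c\varepsilon$, one for each situation. Applying (∗) to these sets and summing gives an error of at least $c\tau_1$, which is of order $T^{-1/4}$. This proves Theorem 3.

The same alternation gives $d_P\le C\varepsilon$ throughout $[\tau_1,2\tau_1]$, so the exponent in Eq. (4) is sharp. ∎
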